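\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{A Short Proof of Solidity for Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\B}{{\mathbb B}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\CG}{{\mathbb C}\G}
\newcommand{\LG}{{\mathcal L}\G}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\eg}{\ell_2\G}
\newcommand{\ip}[1]{\langle#1\rangle}
\begin{document}

\begin{abstract}
We give a self-contained proof of Ozawa's theorem that the von Neumann
algebra of a hyperbolic group is solid. A hypertrace on the relative
commutant is obtained by counting points near a geodesic and taking the
square root of a positive matrix. The proof needs no boundary of the
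group and no theory of nuclear, exact or locally reflexive
$C^*$-algebras.
\end{abstract}
\maketitle

\section{Introduction}

A von Neumann algebra without minimal projections is called diffuse.
Following Ozawa \cite{oz}, we call $\MM$ \textit{solid} when
$\A'\cap\MM$ is injective for every diffuse von Neumann subalgebra
$\A\subset\MM$. (Subalgebras share the unit.) The purpose of this note
is to give an elementary proof of his theorem.

\begin{thm}[Ozawa]\label{main}
If $\G$ is a hyperbolic group, then $\LG$ is solid.
\end{thm}

The difficulty is that the geometry of $\G$ gives estimates on the group
algebra $\CG$, which may contain no non-scalar element of $\A'\cap\LG$.
In \cite{oz}, the estimates come from the Akemann--Ostrand property
\cite{ao,sk,hg}, and they are carried over to $\LG$ by the local
reflexivity of $C^*_\lambda\G$ \cite{eh}. Both facts are derived from the
amenability of a boundary action. Popa \cite{po} and Peterson \cite{pe}
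found von Neumann algebraic proofs for free groups and for groups with
suitable proper cocycles, respectively, but these do not reach the
infinite hyperbolic groups with property $\mathrm{(T)}$. Chifan and
Sinclair \cite{cs} covered all hyperbolic groups, using quasi-cocycles
and, again, local reflexivity. Ding and Peterson \cite{dp} proved solidity
within their general theory of biexact von Neumann algebras.

The shortest earlier proof we know, and the closest to ours, is due to
Boutonnet and Carderi (Section 3 in \cite{bc}). They construct a central
state on the crossed product of a boundary action. The conclusion then
rests on three theorems: the action is amenable, the crossed product of
an amenable action is nuclear, and a nuclear $C^*$-algebra generates
injective von Neumann algebras.

Here the first of these theorems is replaced by an explicit formula on the
Cayley graph (Lemma \ref{geo}), and the other two by the square root of a
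positive matrix over $\LG$. The square root produces states on
$\B(\eg\otimes\eg)$ which agree exactly with the trace on
$1\otimes(\LG)'$. Estimates on $\CG$ then suffice in the first tensor
factor, and nothing has to be carried over to its weak closure. Apart
from the definition of hyperbolicity, we use only basic facts about von
Neumann algebras with a trace.

Sections \ref{grp} and \ref{pf} contain the whole proof of
Theorem \ref{main}. Ozawa also proved an abstract version, for finite von
Neumann algebras with his condition (AO), and we recover it in
Section \ref{rem}.

\section{Preliminary Results on Hyperbolic Groups}\label{grp}

Let $\G$ be an infinite hyperbolic group, with word length $|\cdot|$ and
metric $d(x,y)=|x^{-1}y|$. Geodesic triangles in the Cayley graph are
uniformly slim. Drawing a diagonal, we get a constant $R$ such that every
vertex on a side of a geodesic quadrilateral is within distance $R$ of a
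vertex on one of the other three sides. Let $\beta$ be the cardinality of
a ball of radius $R$. The regular representations on $\eg$ are given by
$\lambda_s\delta_x=\delta_{sx}$ and $\rho_s\delta_x=\delta_{xs^{-1}}$.

Adams \cite{ad} proved that $\G$ acts amenably on its Gromov boundary.
The usual proofs (see Germain's appendix to \cite{ar}, or Section 5.3 in
\cite{bo}) exploit the fact that geodesics which start near $e$ and head
in the same direction soon run through a thin tube. We borrow this idea,
but apply it to finite geodesics and let both endpoints move. The outcome
is a form of the known bi-exactness of $\G$ (Chapter 15 in \cite{bo}).

\begin{lem}\label{geo}
For every integer $n>R$, there are a finite set $F\subset\G$ and
nonnegative unit vectors $\zeta_x\in\eg$, $x\in\G$, all supported in $F$,
such that for every $s\in\G$,
\begin{gather}
\lim_{x\to\infty}\|\zeta_{xs}-\zeta_x\|=0,\label{right}\\
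\limsup_{x\to\infty}\|\zeta_{sx}-\lambda_s\zeta_x\|
\le 6|s|\sqrt{\beta/n}.\label{left}
\end{gather}
\end{lem}

\begin{proof}
For each $g\in\G$ fix a geodesic $[e,g]$, and if $|g|\ge2n$ let $\hat g$
be its vertex of length $2n$. We say that a factorization $x=pgt$ with
$|g|\ge2n$ \textit{marks} the point $p\hat g$ and has \textit{weight}
\[
n-|p|-2n|t|/|g|.
\]
Let $h_x(y)$ be the supremum of the positive weights of factorizations of
$x$ which mark $y$, and put $h_x(y)=0$ if there are none. A factorization
of positive weight satisfies
\begin{equation}\label{pos}
|p|<n,\qquad |t|<|g|/2,\qquad\text{and hence}\quad |g|>(|x|-n)/2.
\end{equation}
In particular, $h_x$ is supported in $F=\{y:|y|<3n\}$. If $|x|\ge2n$, the
factorization $x=exe$ shows that $\|h_x\|\ge n$, and we put
$\zeta_x=h_x/\|h_x\|$. For the finitely many other $x$, put
$\zeta_x=\delta_e$.

Replacing $t$ by $ts$ gives a factorization of $xs$ which marks the same
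point, and lowers the weight by at most $2n|s|/|g|$. By \eqref{pos}, and
the same observation for $s^{-1}$, we get $h_{xs}(y)-h_x(y)\to0$ as
$x\to\infty$. Since $F$ is finite, \eqref{right} follows. Replacing $p$
by $sp$ gives a factorization of $sx$, translates the marked point by $s$,
and lowers the weight by at most $|s|$. Using $s^{-1}$ as well, we get
\begin{equation}\label{lip}
|h_{sx}(sy)-h_x(y)|\le|s|\qquad(x,y\in\G).
\end{equation}

We claim that the support of $h_x$ has at most $4n\beta$ points when $|x|$
is large. Let $y$ be marked by a factorization $x=pgt$ of positive weight,
and consider the quadrilateral with sides $[e,p]$, $p[e,g]$, $pg[e,t]$ and
$[e,x]$. The point $y$ lies on the second side. Its distance from the
first is at least $2n-|p|>R$. Its distance from the third is at least
$|g|-2n-|t|>(|x|-n)/4-2n$, which exceeds $R$ for large $|x|$. So $y$ is
within distance $R$ of a vertex of $[e,x]$, and this vertex has length
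less than $3n+R<4n$. There are at most $4n$ such vertices, which proves
the claim.

By the claim and \eqref{lip}, we have
$\|h_{sx}-\lambda_sh_x\|\le|s|\sqrt{8n\beta}$ for large $|x|$. Both
vectors have norm at least $n$, so normalizing them multiplies their
distance by at most $2/n$. This gives \eqref{left}.
\end{proof}

\section{Proof of the Theorem}\label{pf}

A von Neumann algebra $\PP\subset\B(\hh)$ is injective when it is the
range of a conditional expectation on $\B(\hh)$. We shall obtain the
expectation from a hypertrace, by the standard argument which goes back to
Connes \cite{co} (see also Section 6.2 in \cite{bo} and Section 2 in
\cite{op}). Note that the following lemma asks for no normality in the
first tensor factor.

\begin{lem}\label{hyp}
Let $\PP\subset\B(\hh)$ be a von Neumann algebra with a faithful normal
tracial state $\tau$, and let $\varphi$ be a state on $\B(\kk\otimes\hh)$
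with $\varphi(1\otimes v)=\tau(v)$ for $v\in\PP$. Suppose that for every
self-adjoint $v\in\PP$,
\[
\inf\{\varphi((b\otimes1-1\otimes v)^2): b=b^*\in\B(\kk)\}=0.
\]
Then $\PP$ is injective.
\end{lem}

\begin{proof}
Put $\psi(T)=\varphi(1\otimes T)$ for $T\in\B(\hh)$. Let $v\in\PP$ and
$b\in\B(\kk)$ be self-adjoint, and put $X=b\otimes1-1\otimes v$. As
$b\otimes1$ commutes with $1\otimes T$, the Cauchy--Schwarz inequality
gives
\[
|\psi(vT-Tv)|=|\varphi([X,1\otimes T])|\le2\|T\|\varphi(X^2)^{1/2}.
\]
Therefore $\psi(vT)=\psi(Tv)$ for all $v\in\PP$. For $T\ge0$ and $v\ge0$,
it follows that $\psi(vT)=\psi(v^{1/2}Tv^{1/2})$ lies between $0$ and
$\|T\|\tau(v)$. By the Radon--Nikodym theorem, there is a unique
$E(T)\in\PP_+$ with $\psi(vT)=\tau(vE(T))$ for all $v\in\PP$. The map $E$
extends to a positive linear map $\B(\hh)\to\PP$ which is the identity on
$\PP$, that is, to a conditional expectation.
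\end{proof}

Now let $\MM=\LG$ and $\hh=\eg$. We regard $\CG$ as the span of
$\lambda(\G)$, and write $\|a\|_2=\|a\delta_e\|$ for $a\in\MM$. We have
$\MM=\rho(\G)'$ and $\MM'=J\MM J$, where $Ja\delta_e=a^*\delta_e$, and
$\delta_e$ defines a faithful normal trace on both $\MM$ and $\MM'$.

A diffuse subalgebra $\A\subset\MM$ contains unitaries $u_k$ which tend
weakly to zero, for example the powers of a Haar unitary. They commute
with $\A'\cap\MM$. So Theorem \ref{main} is contained in the following
statement, which is the form in which it is proved in \cite{bc}.

\begin{thm}\label{seq}
Let $\G$ be a hyperbolic group and let $\NN\subset\MM=\LG$ be a von
Neumann subalgebra. Suppose that there are unitaries $u_k\in\MM$ such that
$u_k\to0$ weakly and $\|u_ka-au_k\|_2\to0$ for every $a\in\NN$. Then $\NN$
is injective.
\end{thm}

\begin{proof}
Fix a free ultrafilter $\omega$. Much as in \cite{oz}, we consider the
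unital contraction
\[
\Psi(T)=\lim_{k\to\omega}u_k^*Tu_k\qquad(T\in\B(\hh)),
\]
the limit being in the weak operator topology. It is an $\MM'$-bimodule
map, and it vanishes on the compact operators because $u_k\to0$ weakly.
Hence $\Psi(T)\in\rho(\G)'=\MM$ whenever $T$ commutes with each $\rho_s$
modulo compact operators.

Fix $n>R$, take $F$ and $\zeta$ from Lemma \ref{geo}, and define
$w_y\in\B(\hh)$ by
\[
w_y\delta_x=\zeta_x(y)\delta_{y^{-1}x}.
\]
These operators, familiar from the theory of amenable actions (Section 4.3
in \cite{bo}), vanish for $y\notin F$. By \eqref{right}, they and their
adjoints commute with each $\rho_s$ modulo compact operators. So the matrix
$[\Psi(w_y^*w_z)]_{y,z\in F}$ \textit{has its entries in} $\MM$. It is
positive, as a weak limit of the positive matrices $[(w_yu_k)^*(w_zu_k)]$.
Let $[c_{iy}]_{i,y\in F}$ be its square root, and put $c_{iy}=0$ for
$y\notin F$. Then
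\[
c_{iy}\in\MM\qquad\text{and}\qquad
\sum_{i\in F}c_{iy}^*c_{iz}=\Psi(w_y^*w_z)\qquad(y,z\in\G).
\]
Define a positive functional on $\B(\hh\otimes\hh)$ by
\[
\varphi_n(X)=\sum_{i\in F}\ip{X\eta_i,\eta_i},
\qquad\text{where}\quad
\eta_i=\sum_{y\in F}\delta_y\otimes c_{iy}\delta_e.
\]
Let $s\in\G$ and $v\in\MM'$. Since $v$ commutes with every $c_{iy}$, we
have
\[
\varphi_n(\lambda_s\otimes v)
=\sum_{i,z}\ip{vc_{iz}\delta_e,c_{i,sz}\delta_e}
=\ip{v\Psi(W_s)\delta_e,\delta_e},
\]
where $W_s=\sum_zw_{sz}^*w_z$. This operator is given by
\[
W_s\delta_x=\sum_z\zeta_x(z)\zeta_{sx}(sz)\delta_{sx}
=\ip{\lambda_s\zeta_x,\zeta_{sx}}\delta_{sx}.
\]
In particular $W_e=1$, so $\varphi_n$ is a state. By \eqref{left}, the
essential norm of $W_s-\lambda_s$ is at most $6|s|\sqrt{\beta/n}$, and
hence so is $\|\Psi(W_s)-\Psi(\lambda_s)\|$.

Now let $n\to\infty$. A weak$^*$ cluster point $\varphi$ of the sequence
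$(\varphi_n)$ is a state on $\B(\hh\otimes\hh)$ such that
\begin{equation}\label{state}
\varphi(b\otimes v)=\ip{v\Psi(b)\delta_e,\delta_e}
=\lim_{k\to\omega}\ip{bvu_k\delta_e,u_k\delta_e}
\end{equation}
for all $b\in\CG$ and $v\in\MM'$. Taking $b=1$, we see that
$v\mapsto\varphi(1\otimes v)$ is the trace on $\MM'$. Let $a\in\NN$ and
$b\in\CG$ be self-adjoint, and put $v=JaJ$, so that
$vu_k\delta_e=u_ka\delta_e$. By \eqref{state},
\[
\varphi((b\otimes1-1\otimes v)^2)
=\lim_{k\to\omega}\|bu_k-u_ka\|_2^2=\|b-a\|_2^2.
\]
The right-hand side can be made arbitrarily small by truncating the
Fourier series of $a$ to a symmetric finite set. By Lemma \ref{hyp},
$J\NN J$ is injective, and therefore so is $\NN$.
\end{proof}

\section{Remarks}\label{rem}

Hyperbolicity entered only through Lemma \ref{geo}, and any bound in
\eqref{left} which tends to zero for each fixed $s$ would have served.
Thus the same proof works for countable bi-exact groups. Also,
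Theorem \ref{seq} shows directly that a non-injective subfactor of $\LG$
does not have property Gamma, since a central sequence of trace zero
unitaries in a factor tends weakly to zero.

We finish with the abstract form of Ozawa's theorem. A unital
$C^*$-algebra $B$ is locally reflexive if, for each finite dimensional
operator system $S\subset B^{**}$, the inclusion of $S$ is a point-weak$^*$
limit of unital completely positive maps $S\to B$. Condition (AO) for
$\MM\subset\B(\hh)$ asks for ultraweakly dense unital $C^*$-subalgebras
$B\subset\MM$ and $C\subset\MM'$, with $B$ locally reflexive, such that
multiplication induces a $*$-homomorphism
$B\otimes_{\min}C\to\B(\hh)/\K(\hh)$. Here local reflexivity is a
hypothesis, and the first half of the proof below follows the ideas of
\cite{oz}. In the second half, Lemma \ref{hyp} takes the place of the
extension of completely positive maps.

\begin{thm}[Ozawa]
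Every finite von Neumann algebra $\MM\subset\B(\hh)$ with condition
$\mathrm{(AO)}$ is solid.
\end{thm}

\begin{proof}
Let $\A\subset\MM$ be diffuse and put $\NN=\A'\cap\MM$. Choose unitaries
$u_k\in\A$ tending weakly to zero, and define $\Psi$ as before. It fixes
$\NN$. It maps $\MM$ into $\MM$ and preserves all normal traces, so it is
normal on $\MM$. For $b_i\in B$ and $v_i\in C$, condition (AO) gives
\[
\Big\|\sum_i\Psi(b_i)v_i\Big\|=\Big\|\Psi\Big(\sum_ib_iv_i\Big)\Big\|
\le\Big\|\sum_ib_i\otimes v_i\Big\|_{\min}.
\]
View $\MM$ as a direct summand of $B^{**}$. Given finitely many
$a_i\in\NN$, there are unital completely positive maps $\theta_j$, from the
operator system they generate into $B$, such that $\theta_j(a_i)\to a_i$
ultraweakly in $\MM$. Taking $b_i=\theta_j(a_i)$ and passing to the limit,
we get
\begin{equation}\label{min}
\Big\|\sum_ia_iv_i\Big\|\le\Big\|\sum_ia_i\otimes v_i\Big\|_{\min}.
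\end{equation}

Let $\tau$ be a normal tracial state on $\MM$. Its support $q$ is central
in $\MM$, so $q\in\NN$. Since $\NN$ is a direct sum of algebras of the form
$\NN q$, it is enough to show that $\NN q$ is injective. Let $\MM$ act on
$\kk=\hh\otimes\ell_2$, where $\tau$ is given by a unit vector $\xi$. The
algebra $D=C\otimes_{\min}\B(\ell_2)$ is strongly dense in the commutant of
$\MM$ on $\kk$. By \eqref{min}, multiplication is a $*$-homomorphism on
$C\otimes_{\min}\NN$, and hence on $D\otimes_{\min}\NN$. The Hahn--Banach
theorem now gives a state $\varphi$ on $\B(\kk\otimes q\hh)$ with
\[
\varphi(b\otimes a)=\ip{ba\xi,\xi}\qquad(b\in D,\ a\in\NN q).
\]
Let $a\in\NN q$ be self-adjoint. Since $\tau$ is a trace, the map
$c\xi\mapsto ca\xi$ $(c\in\MM)$, extended by zero on $(\MM\xi)^\perp$,
defines a bounded self-adjoint operator commuting with $\MM$. Approximating
it strongly by self-adjoint elements $b\in D$, we make
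$\varphi((b\otimes1-1\otimes a)^2)=\|b\xi-a\xi\|^2$ arbitrarily small. So
Lemma \ref{hyp} applies to $\NN q$.
\end{proof}

\end{document}
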